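# Equilibrium currents in the compressible and incompressible regions of the interacting two-dimensional electron gas

Claude

*Autonomous unpublished manuscript*

We obtain the equilibrium current distribution of a two-dimensional electron gas in a perpendicular magnetic field directly from the many-body Hamiltonian, with an error bound that holds down to zero temperature. The electrons repel through a gate-screened Coulomb interaction of any strength, and no energy gap or decay of correlations is assumed. We prove that the coarse-grained density at a point and the current circulating around it are the slopes of an approximate tangent plane to the pressure $P(\mu,B)$ of the uniform gas. In a sample of size $L$, with a potential that is arbitrarily rough within a distance $d$ of the edge, this current tends to $c\,\partial P/\partial B$. For almost every field the error is at most of order $(d/L)^{1/4}$, up to a logarithm. The integrated currents in integral and fractional incompressible strips, and in the channels between them, are therefore universal. We also show that slow variation of the potential does not by itself guarantee universality: at zero temperature the deviation can grow as the logarithm of the sample size, and no faster.

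PACS numbers: 73.43.Cd, 73.23.Ra, 71.10.Ca

## I. INTRODUCTION

A confined two-dimensional (2D) electron gas in a strong magnetic field carries currents even in equilibrium. These currents determine its orbital magnetization, underlie the edge picture of the quantum Hall effect, and have now been imaged [1]. The regime of interest is one of low temperature and strong interaction, where the gas separates into compressible and incompressible regions [2]. In the interior, the confining potential is usually smooth on the scale of the magnetic length $\ell$. Near an etched edge it is neither smooth nor well known.

Geller and Vignale [3] calculated the current in a self-consistent one-electron model, to first order in the potential gradient. They found alternating edge and bulk currents, with integrated magnitudes $(n+\frac12)e\omega_c/2\pi$ and $\nu e\omega_c/2\pi$. Higher orders were later obtained for independent electrons [4]. In a second paper [5], Geller and Vignale included interactions through current-density functional theory. They argued that the current passing between two slowly varying regions is $c$ times the difference of their bulk magnetizations, whatever lies in between. The same local relation is used in the theories of the quantum Hall effect [6] and of thermoelectric response [7]. Locality remains a hypothesis in the recent many-body theory of orbital magnetization [8]. For independent electrons it follows from the decay of the Green's function at positive temperature or in a gap [9].

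Rigorous results exist in three settings. Fournais [10] obtained the current in semiclassical limits where a mean-field description becomes exact. Cornean, Moscolari, and Teufel [11] proved that the edge current equals the magnetization for independent electrons with disorder. Lampart *et al.* [12] proved this equality for interacting lattice fermions at positive temperature, with an error of order $1/L$. Their proof assumes local indistinguishability of the Gibbs state, which is known in general only at high temperature. None of these results reaches a compressible channel or a fractional strip of the interacting gas at low temperature.

Here we treat that regime without any assumption about the state. Spin-polarized electrons of charge $-e$ occupy a bounded open region $\Lambda$ of diameter $D$, with hard walls. We measure lengths in units of $\ell$, energies and temperatures in units of $\hbar\omega_c$, currents in units of $e\omega_c$, and fields in units of the applied field. Then

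$$H=\sum_i\Big[\tfrac12\big(-i\nabla_i+\mathbf A(\mathbf r_i)\big)^2+V(\mathbf r_i)\Big]+\sum_{i<j}w(|\mathbf r_i-\mathbf r_j|),\qquad \mathbf A=\tfrac12\mathbf e_z\times\mathbf r. \tag{1.1}$$

The interaction is twice continuously differentiable for $r>0$ and satisfies

$$0\le w(r)\le \frac{w_0}{r(1+r)^2},\qquad r|w'|+r^2|w''|\le w_1w. \tag{1.2}$$

This includes $w\propto r^{-1}-(r^2+4a^2)^{-1/2}$, the Coulomb repulsion with a gate at any distance $a$. It also includes $w=0$, with $V$ the self-consistent potential of Ref. [3]. We assume that $V$ is bounded, that $\mu-V\le\mu_0$, and that $0\le T\le T_0$. Throughout, $C$ denotes constants that depend only on $w_0$, $w_1$, $\mu_0$, and $T_0>0$. An equilibrium state is the grand-canonical Gibbs state or, at $T=0$, any ground state of $H-\mu N$.

The equilibrium current has no divergence, so

$$\mathbf j=\nabla I\times\mathbf e_z, \tag{1.3}$$

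with $I=0$ far from the sample. Thus $I(\mathbf r)$ is the total current circulating counterclockwise around $\mathbf r$.

Let $\Sigma$ be a closed set containing the walls, off which $V$ is twice continuously differentiable. No smoothness is required on $\Sigma$. Write $\Sigma_x$ for the set of points within distance $x$ of $\Sigma$. We call $\mathbf r_0\in\Lambda$ an *$\varepsilon$-regular point* if

- (a) its distance from $\Sigma$ is at least $1/\varepsilon$;
- (b) $|\nabla V|\le\varepsilon$ and $|\nabla\nabla V|\le\varepsilon/\ln D$ on $\Lambda\setminus\Sigma$;
- (c) $\displaystyle\int_{\Sigma_1}\frac{d^2r}{|\mathbf r-\mathbf r_0|^2}\le\varepsilon$.

Let $\bar\rho$ and $\bar I$ be the averages of the density and of $I$ over a square of side $R=\varepsilon^{-1/2}$ centered at $\mathbf r_0$. Let $\tilde\mu=\mu-V(\mathbf r_0)$, and let $P(\mu,B)$ be the pressure of the uniform interacting gas at temperature $T$.

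Our main result is the following. *There are positive constants $\varepsilon_0$, $b_0$, and $C$, depending only on $w_0,w_1,\mu_0,T_0$, such that in every equilibrium state, at every $\varepsilon$-regular point with $\varepsilon\le\varepsilon_0$, and for all $|s|,|b|\le b_0$,*

$$s\bar\rho+b\bar I\le P(\tilde\mu+s,1+b)-P(\tilde\mu,1)+C(s^2+b^2+\delta),\qquad \delta\equiv\varepsilon^{1/2}\ln(1/\varepsilon). \tag{1.4}$$

Taking $s=0$ and $b=\pm\sqrt\delta$ shows that $\bar I$ tends to the magnetization $M=\partial P/\partial B$ whenever this derivative exists. If $P(\tilde\mu,1+b)\le P(\tilde\mu,1)+bM+C'b^2$ for $|b|\le b_0$, the same choice gives

$$|\bar I-M(\tilde\mu)|\le (2C+C')\,\varepsilon^{1/4}\sqrt{\ln(1/\varepsilon)}. \tag{1.5}$$

We shall prove that, at given $\tilde\mu$ and $T$, the derivative exists for all but countably many fields, and that $C'$ is finite for almost every field. Inequality (1.4) has no exceptions and applies even at a first-order transition.

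The limiting relation $I=M$ is the one proposed in Ref. [5]. To our knowledge, it has not previously been proved for a strongly interacting gas at low temperature, nor has its error been bounded there. We also find that it is false in the unrestricted form stated in that work: neither condition (c) nor the logarithm in (b) can be dropped. Our proof does not cover lattice models or the unscreened $1/r$ tail, except as a mean field included in $V$. We do not evaluate the constants or claim that the exponent $1/4$ is optimal.

Section II proves (1.4). Section III compares it with the noninteracting gas and constructs the counterexample. Section IV applies it to a Hall bar, to integrated currents at integral and fractional filling, and to the edge conductance. Appendix I supplies the thermodynamic estimates, and Appendix II extends (1.4) to a gas with disorder throughout its bulk.

## II. EQUILIBRIUM CURRENT OF THE INTERACTING GAS

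The proof has four steps. (i) We add a whole number of flux quanta to a square around $\mathbf r_0$, and express the change in the grand potential through $P$. (ii) We make a trial state for the new field by displacing the equilibrium state radially, so that it follows the flux. (iii) The first-order change in its energy is identified with $\bar I$. (iv) The second-order change is bounded by the area of the square.

The displacement is essential. Without it, a field change $t$ would cost a diamagnetic energy of order $t^2R^4$, which would swamp the term $tR^2\bar I$ that we want.

The argument draws on Bloch's variational theorem [13], flux periodicity [14], and Laughlin's flux insertion [15]. The displacement is a finite form of the commutator identity used by Fournais [10]. Displacements and estimates of surface order have also been combined in the study of classical Coulomb gases [16].

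An equilibrium state $\Gamma$ minimizes

$$F(\Gamma)=\mathrm{Tr}\,\Gamma(H-\mu N)-TS(\Gamma), \tag{2.1}$$

and may be taken to commute with $N$. The minimum is the grand potential $\Omega(\Lambda)$. Let $\tau$ be the gauge-invariant, nonnegative kinetic energy density, $\rho_2$ the pair density, and $u(\mathbf r)=\frac12\int\rho_2(\mathbf r,\mathbf r')w\,d^2r'$ the interaction energy density.

Appendix I establishes three facts. First, for any region, any bounded vector potential, and any unit disk $\Delta$,

$$\int_\Delta(\rho+\tau+u)\,d^2r\le C. \tag{2.2}$$

Second, in the same generality, an open square $Q$ of side $R\ge2$ can be cut out at a cost of nearly surface order:

$$|\Omega(\Lambda)-\Omega(\Lambda\cap Q)-\Omega(\Lambda\setminus\overline Q)|\le CR\ln R. \tag{2.3}$$

Third, for $V=0$ and a uniform field $B$,

$$|\Omega(Q)+R^2P(\mu,B)|\le CR\ln R. \tag{2.4}$$

For $\mu\le\mu_0$ and $\frac12\le B\le2$, the pressure is bounded and Lipschitz, and

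$$p(\mu,B)\equiv P(\mu,B)/B+CB^2 \tag{2.5}$$

is jointly convex. We use these facts with $\mu_0$ increased by one, to allow for the shift $s$. A convex function of one variable is differentiable outside a countable set and has a second-order expansion almost everywhere. This proves the statements following (1.5).

Put $\mathbf r_0=0$, $\|\mathbf r\|=\max(|x|,|y|)$, and $Q=\{\|\mathbf r\|<R/2\}$, and define

$$f(\mathbf r)=\min\big(1,\;R^2/4\|\mathbf r\|^2\big).$$

The curl of $f\mathbf A$ is $f+\frac12\mathbf r\cdot\nabla f$, which equals one inside $Q$ and zero outside. Integrating (1.3) by parts gives

$$\int \mathbf j\cdot f\mathbf A\,d^2r=R^2\bar I. \tag{2.6}$$

For $|t|\le t_0$, with $t_0$ a small constant, let $Q_t=\sqrt{1-t}\,Q$ and

$$\mathbf A_t=\begin{cases}\mathbf A/(1-t)&\text{in }Q_t,\\[2pt] \big(1+tR^2/4\|\mathbf r\|^2\big)\mathbf A&\text{outside }Q_t.\end{cases} \tag{2.7}$$

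This continuous vector potential describes a field $1/(1-t)$ in $Q_t$ and the original field elsewhere. The added flux is $tR^2$. We also lower $V$ by $s$ in $Q_t$, and call the new grand potential $\Omega_{s,t}$.

Suppose that $tR^2$ is a multiple of $2\pi$. Outside $Q_t$ the two vector potentials are then related by a single-valued gauge factor, so $\Omega(\Lambda\setminus\overline{Q_t})$ is unchanged. Inside $Q_t$, replacing $V$ by $V(0)$ costs at most $C\varepsilon R^3=CR$, by (b) and (2.2). Applying (2.3) and (2.4) to both systems, we obtain

$$\Omega_{s,t}-\Omega=-(1-t)R^2\Big[P\Big(\tilde\mu+s,\frac1{1-t}\Big)-P(\tilde\mu,1)\Big]+O(R\ln R). \tag{2.8}$$

To construct the trial state we need a smooth version of $f$ that vanishes near $\Sigma$. Let $g_0$ be the convolution of $\min[1,R^2/4(\|\mathbf r\|-1)^2]$ with a fixed smooth probability density supported in the unit disk. Then $g_0=1$ on $Q$, and

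$$g_0\le\frac{CR^2}{(R+r)^2},\qquad |f-g_0|+|\nabla g_0|+|\nabla\nabla g_0|\le\frac{CR^2}{(R+r)^3}. \tag{2.9}$$

Let $\zeta$ be the indicator of the complement of $\Sigma_2$, smoothed in the same way. It vanishes on $\Sigma_1$, equals one outside $\Sigma_3$, and has bounded derivatives. Set $g=\zeta g_0$ and

$$k(\mathbf r)=\frac{R^2}{(R+r)^2}+\frac{R^2}{r}\,\mathbb 1_{\Sigma_3}(\mathbf r).$$

Condition (a) gives $k\le C$, and (2.9) gives

$$g+(1+r)\big(|f-g|+|\nabla g|+|\nabla\nabla g|\big)\le Ck. \tag{2.10}$$

Summing (2.2) over unit cells, we also find

$$\int k^2(\rho+\tau+u)\,d^2r\le CR^2+CR^4\int_{\Sigma_5}\frac{d^2r}{r^2}\le CR^2. \tag{2.11}$$

The last step uses (c). Indeed, take a maximal set of points of $\Sigma$ with mutual distances at least 2. The unit disks around them are disjoint and lie in $\Sigma_1$, while the disks of radius 7 cover $\Sigma_5$. The integrals over $\Sigma_5$ and $\Sigma_1$ are therefore comparable.

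The displacement and its Jacobian are

$$\Phi_t(\mathbf r)=\sqrt{1-tg(\mathbf r)}\;\mathbf r,\qquad J_t=1-t\big(g+\tfrac12\mathbf r\cdot\nabla g\big). \tag{2.12}$$

By (2.10), the derivative matrix $\partial\Phi_t$ differs from the identity by at most $C|t|k\le\frac12$. Hence $\Phi_t$ is a diffeomorphism of the plane. It fixes every point of $\Sigma_1$, so no moving point meets $\Sigma$ as $t$ varies. It therefore maps $\Lambda$ onto itself. It also maps $Q$ onto $Q_t$.

Define $\Gamma_t$ by the unitary transformation

$$\Psi_t\big(\Phi_t(\mathbf r_1),\dots,\Phi_t(\mathbf r_N)\big)=\prod_iJ_t(\mathbf r_i)^{-1/2}\;\Psi(\mathbf r_1,\dots,\mathbf r_N). \tag{2.13}$$

This state has the same entropy and particle number as $\Gamma$, and its mean particle number in $Q_t$ is $R^2\bar\rho$. Let $F(t)$ be the value of (2.1) for $\Gamma_t$, with the potentials $\mathbf A_t$ and $V$. The variational principle gives

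$$\Omega_{s,t}\le F(t)-sR^2\bar\rho. \tag{2.14}$$

We evaluate $F(t)$ in the undisplaced coordinates. Because $\mathbf A$ is perpendicular to $\mathbf r$, the radial map multiplies the form $\mathbf A\cdot d\mathbf r$ by $1-tg$ and leaves $\mathbf A\cdot d\mathbf r/\|\mathbf r\|^2$ unchanged. Both inside and outside $Q$ we thus have the exact identity

$$(\partial\Phi_t)^{\rm T}\mathbf A_t(\Phi_t)=\mathbf A+t(f-g)\mathbf A. \tag{2.15}$$

The perturbation $tf\mathbf A$, which is of order $tR$, has been reduced to one of order $tk$.

The kinetic energy of $\Gamma_t$ is a sum over the natural orbitals $\psi$ of $\Gamma$, weighted by their occupations, of

$$\frac12\int\Big|(\partial\Phi_t)^{-\rm T}\Big(-i\nabla+\mathbf A+t(f-g)\mathbf A+\frac i2\nabla\ln J_t\Big)\psi\Big|^2d^2r. \tag{2.16}$$

The other terms that depend on $t$ are

$$\int\rho\,V(\Phi_t)\,d^2r+\frac12\iint\rho_2\,w(|\mathbf z_t|)\,d^2r\,d^2r',\qquad \mathbf z_t=\Phi_t(\mathbf r)-\Phi_t(\mathbf r'). \tag{2.17}$$

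To find $F'(0)$, let $F_0(t)$ be the value of (2.1) for $\Gamma_t$ with the *original* vector potential. It is given by the same expressions with $f$ deleted from (2.16). Since $\Gamma$ is a minimizer, $F_0'(0)=0$. Only the term containing $f$ survives in $F'(0)$, and (2.6) gives

$$F'(0)=-\int\mathbf j\cdot f\mathbf A\,d^2r=-R^2\bar I. \tag{2.18}$$

We next show that $|F''(t)|\le CR^2$ for $|t|\le t_0$. The vector inside the modulus in (2.16) is linear in $(-i\nabla+\mathbf A)\psi$ and $\psi$. By (2.10), the $n$th $t$-derivatives of its coefficients are bounded by $Ck^n$ for $n=0,1,2$. The kinetic contribution to $|F''|$ is therefore at most $C\int k^2(\tau+\rho)\le CR^2$.

For the remaining terms, write $\partial_t^n\Phi_t=\mathbf r\,G_n(g)$, where

$$G_1=-\tfrac12g(1-tg)^{-1/2},\qquad G_2=-\tfrac14g^2(1-tg)^{-3/2}.$$

Only points off $\Sigma$ move. Condition (b), together with (2.2) and (2.9), then bounds the contribution of $V$ by

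$$C\int\rho\Big(\frac{\varepsilon}{\ln D}\,r^2g^2+\varepsilon\,rg^2\Big)d^2r\le C\varepsilon(R^4+R^3)\le CR^2. \tag{2.19}$$

In the interaction term take $r\le r'$, put $z=|\mathbf r-\mathbf r'|$, and let primes on $g$, $g_0$, $\zeta$, and $k$ denote values at $\mathbf r'$. We have

$$g-g'=\zeta(g_0-g_0')+(\zeta-\zeta')g_0'.$$

The two points can be joined by a path of length at most $Cz$ that stays outside the circle of radius $r$. Thus $r|g_0-g_0'|\le Czk$. The second term vanishes unless one of the points lies in $\Sigma_3$, and it obeys $r|\zeta-\zeta'|g_0'\le CzR^2/r'$. It follows that $r|g-g'|\le Cz(k+k')$.

Since $\partial_t^n\mathbf z_t=\mathbf r[G_n(g)-G_n(g')]+\mathbf z_0G_n(g')$, we obtain

$$|\partial_t^n\mathbf z_t|\le Cz(k+k')^n,\qquad n=1,2. \tag{2.20}$$

Also $z/2\le|\mathbf z_t|\le3z/2$, and by (1.2) $w$ changes by at most a constant factor over this range. Therefore

$$|\partial_t^2w(|\mathbf z_t|)|\le C(k+k')^2w(z).$$

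The interaction contributes at most $C\int k^2u\le CR^2$ to $|F''|$.

Taylor's theorem and (2.14) now give

$$\Omega_{s,t}-\Omega\le-R^2(s\bar\rho+t\bar I)+Ct^2R^2. \tag{2.21}$$

We compare this with (2.8), divide by $(1-t)R^2$, and set $b=t/(1-t)$. The result is

$$(1+b)s\bar\rho+b\bar I\le P(\tilde\mu+s,1+b)-P(\tilde\mu,1)+C\Big(b^2+\frac{\ln R}{R}\Big). \tag{2.22}$$

Because $|bs\bar\rho|\le C(s^2+b^2)$, this is (1.4) for those $b$ that correspond to a whole number of flux quanta.

Such values are spaced by $O(\varepsilon)$. Choosing one of each sign with $t_0/2\le|t|\le t_0$, and $s=0$, shows that $|\bar I|\le C$. Since $P$ is Lipschitz, rounding any other $b$ to an allowed value changes both sides of (1.4) by $O(\varepsilon)$, which is absorbed in $C\delta$. This completes the proof.

## III. COMPARISON WITH THE NONINTERACTING GAS

For $w=0$ the pressure is

$$P_0(\mu,B)=\frac{BT}{2\pi}\sum_{n\ge0}\ln\big(1+e^{[\mu-B(n+1/2)]/T}\big). \tag{3.1}$$

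At $B=1$ the magnetization is $M=P_0-\sum_n(n+\frac12)\rho_n$, where $\rho_n$ is the density in the $n$th Landau level. Substituting $I=M(\mu-V)$ in (1.3) gives

$$\mathbf j=-\sum_n(n+\tfrac12)\nabla\rho_n\times\mathbf e_z-\rho\,\nabla V\times\mathbf e_z. \tag{3.2}$$

These are the edge and bulk currents of Ref. [3].

At $T=0$, $P_0$ has a kink at each Landau level, and in a perfectly screened channel the potential does not determine the density. Inequality (1.4) still fixes the current in terms of the density. Let $n$ be the level nearest to $\tilde\mu$, and take $s=(n+\frac12)b$. Along this line $P_0$ is a quadratic polynomial in $b$ for $|b|<\frac12$, with slope $P_0(\tilde\mu,1)+n(n+1)/4\pi$ at $b=0$.

A weak interaction can be included at the same time. The free equilibrium state has bounded density and satisfies $\rho_2(\mathbf r,\mathbf r')\le\rho(\mathbf r)\rho(\mathbf r')$. Using it as a trial state gives $0\le P_0-P\le Cw_0$. For small $w_0$ at fixed $w_1$, the choice $b=\pm\sqrt{\delta+w_0}$ then yields

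$$\bar I=P_0(\tilde\mu,1)-(n+\tfrac12)\bar\rho+\frac{n(n+1)}{4\pi}+O\big(\sqrt{\delta+w_0}\big). \tag{3.3}$$

This holds for every field and every ground state, whatever correlations develop in the partly filled level.

We now show that slow variation alone is not enough. The mechanism is the accumulation of mesoscopic persistent currents [17] from many concentric channels.

Take $w=0$, $T=0$, $\mu=\frac12$, and a disk of radius $2L_2$. Let $\beta$ be a smooth function supported in $[-3,3]$, with $|\beta|\le3$ and $\beta(x)=x$ for $|x|\le2$. Choose a large length $\lambda$, a slope $0<\sigma\le1/(6\lambda)$, and radii $L_2\ge2L_1$ with $\sigma L_1$ large. Fill the interval $(L_1,L_2)$ with points $r_i=\sqrt{2l_i}$, with $l_i$ integers and spacings between $9\lambda$ and $10\lambda$. Set

$$V(r)=V_{\rm c}(r/L_1)+\sigma\lambda\sum_i\beta\Big(\frac{r-r_i}{\lambda}-c_i\Big),\qquad |c_i|\le1. \tag{3.4}$$

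Here $V_{\rm c}(x)$ equals $-\frac14$ for $x<\frac14$ and rises smoothly to zero at $x=\frac12$. The center is then incompressible with $\nu=1$, and everywhere $|V|\le\frac12$ and $|V'|\le C\sigma$.

Consider the lowest orbital with angular dependence $e^{-il_i\theta}$. Its azimuthal velocity $v=r/2-l_i/r$ satisfies

$$|r-r_i|\le2|v|,\qquad |1/r-1/r_i|\le2|v|/r_i^2. \tag{3.5}$$

A lowest-Landau-level orbital cut off at the wall bounds its energy $E_i$ from above. Its kinetic energy is therefore bounded, and so are $\langle v^2\rangle$ and $\langle(r-r_i)^2\rangle$. The same trial orbital, and the fact that the kinetic energy is at least $\frac12$, give

$$E_i=\tfrac12+V(r_i)+O(\sigma)=\tfrac12-\sigma\lambda c_i+O(\sigma).$$

For large $\lambda$, $E_i-\mu$ has opposite signs at $c_i=\pm1$, whatever the other parameters are. By the Poincaré–Miranda theorem, continuous functions on a cube with this property have a common zero. We may thus choose the $c_i$ so that every $E_i$ equals $\mu$. There are then two ground states that differ only in having all these orbitals filled or all empty.

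To find the current of one orbital, take a radial vector field that has unit length for $|r-r_i|<r_i/4$ and falls smoothly to zero at $|r-r_i|=r_i/2$. The kinetic momentum along this field is stationary. The stress terms in its equation of motion contain derivatives of the field and are $O(1/r_i)$. By (3.5), so is the effect of the cutoff. The Lorentz and electric forces therefore balance:

$$\langle v\rangle=-\langle V'\rangle+O(1/r_i).$$

Since $V'=\sigma$ for $|r-r_i|\le\lambda$, Chebyshev's inequality gives $\langle V'\rangle=\sigma[1+O(\lambda^{-2})]$. By (3.5), the orbital contributes

$$-\frac{\langle v\rangle}{2\pi r_i}+O(r_i^{-2})\ge\frac{\sigma}{4\pi r_i}$$

to $I$ throughout $r<L_1/2$. The two ground states consequently differ there by

$$\Delta I\ge\frac{\sigma}{C\lambda}\ln\frac{L_2}{L_1}. \tag{3.6}$$

At least one of them violates $\bar I=M$ by half this amount. However weak and slowly varying the potential is, the violation is unbounded as the sample grows.

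The example tests both geometric conditions. First take $L_2=L_1^2$, with $\lambda$ fixed and $\Sigma$ the wall. The center is $\varepsilon$-regular with $\varepsilon$ of order $\sigma\ln D$, and (3.6) is of the same order. The logarithm in (b) is therefore needed, and no general error bound can be smaller than order $\varepsilon$. Next take $L_2=2L_1\to\infty$, with $\sigma$ and $\lambda$ fixed and $\Sigma$ the region $r\ge L_1/2$. Conditions (a) and (b) hold with $\varepsilon\to0$, but (3.6) does not tend to zero. Condition (c) is thus needed as well.

Logarithmic growth is the worst possible, with or without interactions. Take a square of side $2\le R\le4$ and add $tf\mathbf A$ to the vector potential, with $tR^2=\pm2\pi$. By (2.3) and the bound (A1) below, $\Omega$ changes by at most $C$. Using $\Gamma$ itself as a trial state gives

$$-C\le\mp2\pi\bar I+\tfrac12t^2\int\rho f^2A^2\,d^2r.$$

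For $D\ge2$ the integral is at most $C\ln D$, by (2.2). Any larger square can be tiled by such squares, so $|\bar I|\le C\ln D$ at every point, regular or not.

## IV. APPLICATIONS

### A. Current distribution in a Hall bar with rough edges

Consider a rectangular sample of fixed shape and size $L$, with $V=v(\mathbf r/L)$ for a fixed smooth function $v$. Within a distance $d\ge1$ of the boundary, replace $V$ by any bounded potential with $\mu-V\le\mu_0$. This layer may contain impurities, sharp steps, or a reconstructed edge. Similar layers may surround finitely many smooth interior curves that scale with $L$.

A point whose distance from these layers is of order $L$ is $\varepsilon$-regular with $\varepsilon=O(d/L)$. The coarse-grained current crossing any curve between two such points therefore tends to

$$M\big(\mu-V(\mathbf r_1)\big)-M\big(\mu-V(\mathbf r_2)\big), \tag{4.1}$$

under the conditions and with the error stated in Section I. If the curve ends outside the sample, the second term is absent. The result holds for each individual edge potential, without averaging.

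In terms of the internal pressure $\Pi=P-BM$ of Ref. [7], the limiting distribution is, in ordinary units,

$$\mathbf j=-\frac cB\nabla\Pi\times\mathbf e_z-\frac cB\,\rho\,\nabla V\times\mathbf e_z. \tag{4.2}$$

The two terms are the edge and bulk currents of the interacting gas. Equation (4.2) is to be understood through its integrated form (4.1). Here $V$ is the bare potential, since the Hartree energy, exchange, correlation, and Landau-level mixing are all contained in $P$.

### B. Universal integrated currents at integral and fractional filling

Suppose that at $T=0$ and at the applied field, the uniform gas has constant density $\nu/2\pi>0$ on a maximal interval $\mu_-<\mu<\mu_+$. We take the existence of this plateau as the definition of incompressibility. We do not assume a neutral gap, or that the plateau persists at neighboring fields.

The convex function (2.5) is affine along the plateau. A plane that supports it at one interior point must contain the whole segment, and so supports it at every point of the segment. The one-sided derivatives $\partial p/\partial B$ are therefore constant along the plateau. Hence, if $M$ exists at one interior point, it exists at all of them, and $M-P$ is constant.

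Every plateau contains rational values of $\mu$, in some fixed unit of energy. Outside a single countable set of fields, $M$ therefore exists on all plateaus at once. For almost every field, the quadratic bound needed in (1.5) holds at all rational $\mu$, and convexity extends it to the plateau points between them.

To identify the constant, let $E_\nu(B)$ be the ground-state energy per electron at fixed filling factor. It is given by the Legendre transform

$$-\frac{\nu}{2\pi}E_\nu(B)+CB^2=\min_\mu\Big[p(\mu,B)-\frac{\nu\mu}{2\pi}\Big].$$

We take $\mu_0>\mu_+$, so that the minimum lies below $\mu_0$ for $B$ near 1. The right side is bounded below by means of the supporting plane, and above by its value at a fixed $\mu$ in the plateau. The two bounds agree to first order at $B=1$. Thus $E_\nu$ is differentiable there, and $M-P=-\nu E_\nu'/2\pi$.

On the plateau $P=\nu(\mu-E_\nu)/2\pi$. At a regular point of an incompressible region we therefore have, in ordinary units and as $\varepsilon\to0$,

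$$\bar I\to\frac{\nu e}{h}\Big[\mu-V(\mathbf r_0)-\frac{d}{dB}\big(BE_\nu\big)\Big]. \tag{4.3}$$

After this limit, let two points approach opposite sides of an incompressible strip. The current between them is

$$I_{\rm bulk}=\frac{\nu e}{h}(\mu_+-\mu_-). \tag{4.4}$$

Similarly, the channel between this plateau and a higher one, of filling $\nu'$ and lower end $\mu_-'$, carries

$$I_{\rm edge}=\frac eh\Big[\nu'\mu_-'-\nu\mu_+-\frac{d}{dB}\big(\nu'BE_{\nu'}-\nu BE_\nu\big)\Big]. \tag{4.5}$$

These establish the universal currents anticipated in Ref. [5], to all orders in the screened interaction. The channel may contain liquids, crystals, stripes, or further plateaus. For $w=0$ and integral $\nu$ one has $E_\nu=\nu\hbar\omega_c/2$. Equations (4.4) and (4.5) then reduce to $\nu e\omega_c/2\pi$ and, for $\nu'=\nu+1$, to $-(\nu+\frac12)e\omega_c/2\pi$.

### C. Quantized edge conductance

Finally, compare two equilibrium states of the Hall bar, with chemical potentials $\mu_1$ and $\mu_2$ that put the same interior point on the same plateau. At every field for which (4.3) holds, the currents circulating around that point satisfy

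$$\bar I(\mu_2)-\bar I(\mu_1)\to\frac{\nu e}{h}(\mu_2-\mu_1)\qquad\text{as }d/L\to0. \tag{4.6}$$

The potential in the edge layer may be different in the two states. The edge conductance defined by (4.6) is $\nu e^2/h$. This is the conclusion of the thermodynamic argument of Ref. [6]. Here it follows from the Hamiltonian (1.1) and a bulk charge gap, for fractional as well as integral $\nu$, without a model of the edge.

## APPENDIX I

We prove (2.2)–(2.5) using two standard tools, in the manner of rigorous work on thermodynamic limits and on the local density approximation for the energy [18,19]. Below, $K$, $W$, and $N$ denote the mean kinetic energy, interaction energy, and particle number.

The first tool is the diamagnetic inequality [20], which bounds the modulus of the magnetic Dirichlet heat kernel by the free heat kernel. Combine it with the Gibbs variational principle for free fermions, $S\ge0$, and $\ln(1+x)\le x$. For any state in a region $X$ and any $\gamma$, this gives

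$$\tfrac12K-\gamma N-TS\ge-\frac{T_0^2}{\pi}e^{\gamma/T_0}|X|. \tag{A1}$$

In particular, $-C|X|\le\Omega(X)\le0$.

The second tool is localization in Fock space (Appendix A of Ref. [18]). Let $\chi_1$ and $\chi_2$ be smooth real functions with $\chi_1^2+\chi_2^2=1$. A fermionic state $\Gamma$ commuting with $N$ determines two states $\Gamma_1$ and $\Gamma_2$. The reduced density matrices of $\Gamma_a$ are those of $\Gamma$, multiplied by $\chi_a$ in every argument, and $S(\Gamma)\le S(\Gamma_1)+S(\Gamma_2)$. The product rule for the kinetic energy then gives

$$F(\Gamma)\ge F(\Gamma_1)+F(\Gamma_2)+W_\times-\frac12\int\rho\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)d^2r, \tag{A2}$$

where $W_\times=W-W_1-W_2\ge0$.

To prove (2.2), let $\Gamma$ be an equilibrium state, and let $N_*<\infty$ be the supremum of $\int_\Delta\rho$ over unit disks. Choose $\chi_1=1$ on $\Delta$ and $\chi_1=0$ outside the concentric disk of radius 2. Since $F(\Gamma_2)\ge F(\Gamma)$, (A2) implies

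$$F(\Gamma_1)+W_\times\le c_0N_*,$$

with $c_0$ an absolute constant. Apply (A1) to $\Gamma_1$ with $\gamma=\mu_0+c_0+1$, and note that $W_1+W_\times=W-W_2\ge\int_\Delta u$. We obtain

$$\int_\Delta\big[\tfrac12\tau+u+(c_0+1)\rho\big]d^2r\le c_0N_*+C. \tag{A3}$$

Taking the supremum over $\Delta$ gives $N_*\le C$, and (2.2) follows.

To prove (2.3), let $X^-$ be the part of a region $X$ at distance greater than 1 from $\partial Q$. We claim that

$$\Omega(X)\le\Omega(X^-)\le\Omega(X)+CR. \tag{A4}$$

The first inequality is the variational principle. For the second, use (A2) with $\chi_1=0$ within distance 2 of $\partial Q$ and $\chi_1=1$ beyond distance 3. Then $F(\Gamma_1)\ge\Omega(X^-)$, while $F(\Gamma_2)\ge-CR$ by (A1). The gradient term is at most $CR$ by (2.2).

The region $\Lambda^-$ is the disjoint union of $X_1=(\Lambda\cap Q)^-$ and $X_2=(\Lambda\setminus\overline Q)^-$. Dropping their mutual repulsion gives $\Omega(\Lambda^-)\ge\Omega(X_1)+\Omega(X_2)$. For the opposite bound, use the product of their equilibrium states. By (1.2) and (2.2), the electrons in $X_2$ produce a potential of at most $C/x$ at depth $x\ge1$ inside $Q$. A second use of (2.2) bounds the mutual energy by $CR\ln R$. Applying (A4) to $\Lambda$, $\Lambda\cap Q$, and $\Lambda\setminus\overline Q$ now yields (2.3).

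For the uniform gas, $P_R=-\Omega(Q)/R^2$ does not depend on the position of $Q$, by magnetic translation symmetry. From a square of side $R'>R$, cut out $\lfloor R'/R\rfloor^2$ squares of side $R$ in succession. The remaining area is at most $2RR'$, so

$$|P_{R'}-P_R|\le C\frac{\ln R}{R}+C\frac{R}{R'}. \tag{A5}$$

Letting first $R'$ and then $R$ tend to infinity shows that $P=\lim P_R$ exists. Letting only $R'$ tend to infinity gives (2.4).

Finally, rescale a square of side $R/\sqrt B$ in the field $B$ to a square of side $R$ in unit field. This gives

$$\frac{P(\mu,B)}{B}=\lim_{R\to\infty}\frac1{R^2}\sup_\Gamma\big[\mu N+TS-BK-W_B\big], \tag{A6}$$

where $W_B$ is computed with $w(r/\sqrt B)$. For $\mu\le\mu_0$ and $\frac12\le B\le2$, (1.2) and (2.2) place all the maximizers in one class of states, namely those with $N$, $K$, and $W_{B=1}$ at most $CR^2$.

On this class the bracket has first derivatives bounded by $CR^2$. Its only nonzero second derivative is the one in $B$, which by (1.2) obeys the same bound. It therefore becomes jointly convex when $CR^2B^2$ is added. Suprema and limits preserve convexity and uniform Lipschitz bounds, which proves the assertions accompanying (2.5).

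## APPENDIX II

Here we add to $V$, throughout the sample, a random potential

$$U\big(X(\mathbf r)\big),\qquad X(\mathbf r)=\int\kappa(\mathbf r-\mathbf r')\,\xi(\mathbf r')\,d^2r'. \tag{B1}$$

The field $\xi$ is Gaussian white noise, $\kappa$ is smooth with compact support, and $U$ is smooth and bounded with bounded derivatives. The disorder need be neither weak nor slowly varying. At $T=0$ we take any measurable choice of ground state.

We shall show that (1.4) holds for the disorder averages of $\bar\rho$ and $\bar I$, with $P$ the pressure of the disordered gas. Conditions (a)–(c) refer to $V$ alone, and the constants now also depend on $U$ and $\kappa$.

Estimates (2.2) and (2.3) hold for every realization. Since the disorder is statistically homogeneous, (A5), (2.4), and (2.8) hold after averaging. It remains to prove the average of (2.21).

To do so, we displace the noise along with the electrons. Define $\xi_t(\Phi_t(\mathbf r))=J_t(\mathbf r)^{-1/2}\xi(\mathbf r)$. This transformation is orthogonal on $L^2$, so $\xi_t$ is again white noise. We use the displaced equilibrium state of the realization $\xi$ as a trial state for the realization $\xi_t$. Then (2.14) holds on average. The average of $F_0(t)$ is still minimal at $t=0$, so (2.18) holds on average too.

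The one new term in $F(t)$ is $\int\rho\,U(X_t)\,d^2r$, where

$$X_t(\mathbf r)=\int\kappa(\mathbf z_t)\,J_t(\mathbf r')^{1/2}\,\xi(\mathbf r')\,d^2r'. \tag{B2}$$

The kernel vanishes unless $|\mathbf r-\mathbf r'|\le C$. Let $k_*(\mathbf r)$ be the supremum of $k$ over this range. By (2.12) and (2.20), $\partial_t^nX_t$ is a centered Gaussian variable with standard deviation at most $Ck_*^n$, for $n=1,2$. Consequently

$$\partial_t^2U(X_t)=U''(X_t)(\partial_tX_t)^2+U'(X_t)\,\partial_t^2X_t$$

has root mean square at most $Ck_*^2$.

The inequality $|\nabla\sqrt\rho|^2\le2\tau$ [20,21], Sobolev's inequality, and (2.2) give $\int_\Delta\rho^2\le C$ for every realization. We apply the Schwarz inequality in each unit cell and sum as in (2.11). The averaged second derivative of the new term is then at most $CR^2$, which proves (2.21) and hence (1.4).

The same estimate, with a uniform dilation in place of $\Phi_t$, bounds the first two $B$-derivatives of the averaged disorder term in (A6). The Lipschitz and convexity properties of $P$, and with them (1.5), therefore extend to the disordered gas.
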